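\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\done}{\hfill$\Box$\medskip}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{A Density Criterion for Infinite Strings\\ in the Vachaspati--Vilenkin Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simulations of string formation have long suggested that infinite strings are a generic product of the Vachaspati--Vilenkin algorithm, and that they survive a small bias in the symmetry.

In this paper we prove a result of this kind for $\Z_2$ strings on the cubic lattice, with the geodesic rule and random matching of string ends. There is an absolute constant $\rho_0<\frac12$ such that infinite strings have positive density whenever the probability for a plaquette to be pierced exceeds $\rho_0$. This holds for every vacuum manifold with fundamental group $\Z_2$, every discretisation and every bias. It applies to $\R P^N$ and $SO(N)$ for all sufficiently large $N$, and to Vachaspati's link model. In these models the infinite strings persist over a whole interval of the bias.
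\end{abstract}

\newpage
When a symmetry is broken quickly, distant regions choose their ground states independently, and line defects can be trapped between them \cite{Kibble}. The later history of these strings depends on whether they are all closed. The standard model of their formation is the algorithm of Vachaspati and Vilenkin (VV) \cite{VV}, adapted to $\Z_2$ strings in refs.~\cite{KibZ2,V91}.

Strobl and Hindmarsh \cite{SH} measured $U(1)$ and $\R P^2$ strings, and argued that infinite strings appear for every string-bearing vacuum manifold, discretisation and regular lattice. They singled out the sequence $\R P^N$, which ends in Vachaspati's model of independent link signs, and discussed whether the string density is the controlling parameter. Their evidence consists of simulations and an analogy with percolation. Nahum and Chalker \cite{NC} later gave a non-rigorous sigma model description, which places the transition in universality classes different from percolation.

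Much less has been proved. For the three-point discretisation of $U(1)$, Sheffield and Yadin \cite{SY} showed that some value of the bias gives strings on all scales, and left the existence of an infinite string open. Hansen, Kj{\ae}r and Klausen \cite{HKK} showed that the uniform even subgraph, which is the string configuration of the unbiased link model, has an infinite \emph{cluster}. Such a cluster could consist entirely of finite loops which touch. Very recently Klippel \cite{Klippel} obtained infinite cycles for the three-dimensional interchange process at large times, adapting a method developed for the Heisenberg ferromagnet \cite{Heis}. There the paths exchange partners at a high rate, and this supplies a large parameter. The VV algorithm has no such parameter, since a plaquette carries at most one $\Z_2$ string.

In this paper we prove that a high enough string density forces individual strings to be infinite, whatever the vacuum manifold with fundamental group $\Z_2$. To our knowledge this is the first proof of infinite strings under the geodesic rule for any finite-dimensional vacuum manifold, and the first proof that they survive a bias. The threshold is not computed, and the result does not cover $U(1)$, $\R P^2$ or the tetrahedral lattice.

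Section~\ref{s:fund} states the result. Section~\ref{s:ind} derives a sum rule for independent link signs, which shows that strings escape from any large sparse set. Section~\ref{s:rec} gives two properties of randomly reconnected strings, and section~\ref{s:net} shows that the VV algorithm contains very rare, exactly independent reconnections. Section~\ref{s:ren} uses them to carry information from one finite scale to infinity. Two geometrical arguments are left to the Appendix.

\section{Fundamentals of String Formation}\label{s:fund}

\subsection{The Algorithm}

The sites $x$ of a cubic lattice carry independent, identically distributed field values $v_x$. Given these, the links carry independent signs $s_{xy}=\pm1$ with mean $A(v_x,v_y)$, where $A$ is any symmetric measurable function with values in $[-1,1]$. A plaquette is pierced by a string if the product of its four signs is $-1$. Every cube has an even number of pierced faces. We give each cube an independent, uniformly random ordering of its six faces, and join the first pierced face to the second, the third to the fourth, and so on. This is the usual random matching.

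For a vacuum manifold with $\pi_1=\Z_2$, let $v_x$ be a lift of the field to the double cover. Put $s_{xy}=+1$ if the shortest geodesic between the two field values lifts to a path from $v_x$ to $v_y$, and $s_{xy}=-1$ otherwise, with ties broken at random. This is the geodesic rule. A discretisation or a bias only changes the distribution of $v_x$.

We work on the dual lattice $\Z^3$, whose vertices are the cubes and whose edges are the plaquettes. An edge is \emph{occupied} or \emph{vacant}, and changing one link sign adds a unit square modulo two. Distances are taken in the maximum norm. The letters $c,C$ denote positive absolute constants.

\subsection{The Density Criterion}

Let $\rho$ be the probability that a plaquette is pierced. Regarding $A$ as an integral operator, we have
\begin{equation}
W:=1-2\rho=\mathrm{Tr}\,A^4\ \ge\ \|A\|^4 .\label{e:W}
\end{equation}

\medskip\noindent{\bf Theorem.} {\it There are absolute constants $W_0,\theta_0>0$ such that, if $W\le W_0$, a given cube is visited by an infinite string with probability at least $\theta_0$.}
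\medskip

By the ergodic theorem, infinite strings then have positive density almost surely. Conversely, there are none if $\rho$ is small. There are at most $C5^n$ possible courses for a string of $n$ steps from a given cube, and each contains $cn$ plaquettes with no common site.

The smallness of $W$ enters only through the following fact, a version of the four-cycle criterion for quasi-randomness \cite{CGW}.

\begin{lemma}\label{l:unif}
As $W\to0$, any fixed finite set of link signs becomes uniformly distributed. For a finite set $V$ of sites, the conditional law of the signs touching $V$, given the field outside $V$, tends to the uniform law in probability. Both limits are uniform over all models.
\end{lemma}

\noindent{\it Proof.} The mean of a product of signs over a non-empty simple graph is at most $\|A\|$ in modulus. Indeed, after fixing all field values except those at the ends of one link, it has the form $\langle f,Ag\rangle$ with $|f|,|g|\le1$. The mean square of the conditional expectation of a product of signs touching $V$ is such a mean, for the simple graph in which $V$ is duplicated. So all non-trivial Fourier coefficients tend to zero, by Eq.~(\ref{e:W}).\done

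\subsection{Vacuum Manifolds of High Dimension}

Suppose that the vacuum manifold is compact and homogeneous, and take $v_x$ uniform on its double cover. The kernel $A$ is invariant, and odd under the exchange of the two sheets. Its non-zero eigenvalues therefore have multiplicity at least $d$, the least dimension of a representation occurring in the odd functions. Since $\mathrm{Tr}\,A^2\le1$, we get $\|A\|^2\le1/d$. A bias with density at most $D$ multiplies $\|A\|$ by at most $D$, so that
\begin{equation}
W\le \|A\|^2\,\mathrm{Tr}\,A^2\le D^2/d .
\end{equation}
For $\R P^N$ one has $d=N+1$. For $SO(N)$ the representations are spinorial, and $d\ge2^{\lfloor (N-1)/2\rfloor}$. Both families have infinite strings for large $N$, and for every bias with $D\le\sqrt{W_0d}$. In Vachaspati's model \cite{V91} the links are independently negative with probability $p$. Here $W=(1-2p)^4$, so the theorem covers an interval around $p=\frac12$.

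\section{Results for Independent Link Signs}\label{s:ind}

At $W=0$ all even edge sets in a box are equally likely, the edges which leave the box being unconstrained. Replace each vertex by a chain of six vertices, with its six edges attached in the random order. The strings then become the components of a uniform even subgraph of a graph of degree at most three. We now study such graphs.

\subsection{A Sum Rule}

Take a finite graph of degree at most three, in which some vertices of degree one are called \emph{exits}. A configuration is an edge set with even degree at all other vertices, and all configurations are equally likely. Each consists of disjoint loops and of \emph{arcs} between exits. We regard the graph as a topological space, and call the components left after removing some paths \emph{pieces}. We shall repeatedly use the following fact.
\begin{itemize}
\item[$(*)$] In any subgraph, the edge sets with prescribed odd vertices, if there are any, are as numerous as those with none. They exist if and only if each component without an exit contains an even number of the prescribed vertices.
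\end{itemize}

At each vertex $v$ of degree three, assign numbers $\theta_v(e)$ with sum zero to its edges. If a directed path passes through $v$, put
\[
n_v=\theta_v(\text{third edge}),\qquad t_v=\theta_v(\text{outgoing edge})-\theta_v(\text{incoming edge}).
\]
Then $3n_v^2+t_v^2=2|\theta_v|^2$. We say that $v$ \emph{borders} the piece containing its third edge.

\begin{lemma}\label{l:sum}
Let $\mathcal C$ run over the pieces left by removing all arcs. Then
\[
S_1:=\E\sum_{\mathcal C}\Big(\sum_{v\ {\rm borders}\ \mathcal C}n_v\Big)^2\le\sum_v|\theta_v|^2 .
\]
\end{lemma}

\noindent{\it Proof.} We introduce three more expected sums of squares.
\begin{itemize}
\item[$S_2$:] For each arc in turn, remove that arc alone, and merge all pieces which contain an exit. For each piece, square the sum of $t_v$ over the vertices bordering it.
\item[$S_3$:] The same, with each loop in place of each arc.
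\item[$S_4$:] For each loop in turn, remove that loop and all arcs. For each piece, square the sum of $n_v$ over the vertices of the loop bordering it.
\end{itemize}
Expand the squares and consider a term with $v\neq w$. By $(*)$, the condition that $v$ and $w$ border the same piece may be replaced by making both third edges occupied. The term thus becomes a sum over edge sets in which $v$ and $w$ have degree three, together with a choice of which legs are the third ones. Three patterns arise. Primes refer to $w$.
\begin{enumerate}
\item One path joins $v$ to $w$, and the other four legs go to exits. Let $b,b'$ be the values of $\theta$ on the joining path.
\item Two paths join $v$ to $w$, and the other two legs go to exits. Let $s,s'$ be the sums and $\delta,\delta'$ the differences of the values on the two paths.
\item Three paths join $v$ to $w$. Let $g=\sum_{i=1}^3\theta_i\theta_i'$, summed over the paths.
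\end{enumerate}
Summing over the choices of third legs, and using $\sum_e\theta_v(e)=0$, gives the contribution of one such edge set:
\[
\begin{array}{|c|c|c|c|c|}\hline
\text{pattern}&S_1&S_2&S_3&S_4\\ \hline
1&bb'&-9bb'&0&0\\
2&(ss'+\delta\delta')/2&-(9ss'+\delta\delta')/2&-\delta\delta'&0\\
3&0&0&-3g&g\\ \hline
\end{array}
\]
For example, in pattern 2 the arc follows one of the two paths, and has $t_v=(3s\pm\delta)/2$ and $t_w=-(3s'\pm\delta')/2$. Every row cancels in $9S_1+S_2+4S_3+12S_4$. Only the diagonal terms remain. They are $9n_v^2+t_v^2$ on an arc and $4t_v^2+12n_v^2$ on a loop, both at most $8|\theta_v|^2$. Since $S_2,S_3,S_4\ge0$, the lemma follows.\done

The grouping of configurations around a vertex of degree three is used in the plane by Khristoforov and Smirnov \cite{KS}. No planarity is needed here.

\subsection{Escape from Many Sources}

Let the graph be connected, with at least one exit and with $n$ further vertices of degree one, called \emph{stubs}. For a set $X$ of stubs, let $\PP^X$ be uniform on the edge sets which, apart from exits, are odd exactly at $X$. Let $Z(X)$ be the $\PP^X$-probability that the stubs of $X$ are all joined to each other in pairs. Let $\theta$ be a flow in which $1/n$ enters at each stub and everything leaves at the exits, with energy $\|\theta\|^2=\sum_e\theta(e)^2$.

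\begin{lemma}\label{l:esc}
We have $2^{-n}\sum_XZ(X)\le\exp(-c/\|\theta\|^2)$. Moreover, for $Y\subset X$, the $\PP^X$-probability that the stubs of $Y$ are joined to each other in pairs is at most $Z(Y)$.
\end{lemma}

\noindent{\it Proof.} For the second statement, fix the paths which pair $Y$ and apply $(*)$ to the rest.

For the first, sample from $\PP^\emptyset$, remove the arcs, and give the pieces independent fair signs $\sigma$. By $(*)$, $Z(X)=\E\prod_{x\in X}\sigma_x$. Hence, for $0<t<1$,
\[
Z_t:=\sum_Xt^{|X|}Z(X)=\E\,U,\qquad U=\prod_x(1+t\sigma_x).
\]
Since $\sigma/(1+t\sigma)\le\sigma$, we have $Z_t'\le\E[U\sum_x\sigma_x]\le nZ_t$. Let $\E_t$ be the average over edge sets with no path from a stub to an exit, weighted by $t^{|X|}$. Then $\E_t|X|=tZ_t'/Z_t\le tn$.

Flow conservation in each piece gives $n^{-1}\sum_x\sigma_x=\sum_y\phi_y\sigma_y$. Here $y$ runs over the bordering vertices and unused exits, $\sigma_y$ is the sign of the piece concerned, and $\phi_y$ is the flow out of it at $y$. By $(*)$, $\E[U\sigma_y]$ counts edge sets with one extra path, from $y$ to a stub. Removing that path by $(*)$ again, we obtain
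\begin{equation}
\frac{Z_t'}{nZ_t}\le\E_t\sum_{\mathcal C}t\,\kappa(\mathcal C)\,\phi(\mathcal C).\label{e:dZ}
\end{equation}
Now $\mathcal C$ runs over the pieces left by removing both the arcs and the paths between stubs, $\kappa(\mathcal C)$ counts its unused stubs, and $\phi(\mathcal C)$ is the sum of its $\phi_y$.

By $(*)$, ordered pairs of unused stubs in one piece, weighted by $t^2$, correspond to directed paths between stubs. So $\E_t\sum(t\kappa)^2\le t^2n+\E_t|X|\le2tn$. Next, condition on the paths between stubs. Lemma~\ref{l:sum} applies to the remaining graph, and bounds the contribution of the bordering vertices to $\E_t\sum\phi^2$ by $2\|\theta\|^2$. The contribution of the exits is at most $\|\theta\|^2$, because pairs of unused exits in one piece correspond to arcs, and each exit lies on at most one arc. Including cross terms, $\E_t\sum\phi^2\le6\|\theta\|^2$.

The Schwarz inequality in Eq.~(\ref{e:dZ}) and integration give $\ln Z_t\le3(tn)^{3/2}\|\theta\|$. Therefore
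\[
2^{-n}\sum_XZ(X)=\PP(\text{all }\sigma_x=1)\le\frac{Z_t}{(1+t)^n}\le\exp\big(3(tn)^{3/2}\|\theta\|-tn/2\big).
\]
Choose $tn=1/(144\|\theta\|^2)$, which is allowed since $\|\theta\|^2\ge1/n$.\done

The proof relies on the exact equality of weights in $(*)$, which is lost for any $W>0$. We shall use Lemma~\ref{l:esc} only at one finite scale.

\section{Strings with Random Reconnections}\label{s:rec}

A \emph{network} consists of segments whose ends lie at \emph{terminals} or at four-valent \emph{switches}. Each switch independently takes its standard pairing with probability $1-2\eps$, and is \emph{turned} to each of the other two with probability $\eps\le\frac14$. In a finite network this produces loops, and \emph{paths} between terminals. We write $a\to Y$ if the path from $a$ ends in $Y$.

The two lemmas below are unoriented versions of Lemmas 2.1--2.3 of ref.~\cite{Klippel}, which go back to ref.~\cite{Heis}. The use of relative entropy in the first is Klippel's.

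\subsection{Negative Correlations}

\begin{lemma}\label{l:neg}
For a set $Y$ of terminals, the event $\Omega$ that $a\to Y$ for all $a\in Y$ satisfies $\PP(\Omega)\le\prod_{a\in Y}\PP(a\to Y)^{1/2}$.
\end{lemma}

\noindent{\it Proof.} Let $Q=\PP(\cdot\,|\Omega)$, and let $\pi$ be the law of one switch. For a measure $m$ of mass $|m|$ on the three pairings, put $\Phi(m)=\sum m\ln(m/|m|\pi)$. This function is homogeneous and subadditive, and vanishes on multiples of $\pi$.

Let $\gamma$ be a possible beginning of the path from $a$, ending on its first arrival at a switch $v$. Let $m_\gamma$ be the $Q$-distribution of the setting of $v$, restricted to the event that the path begins with $\gamma$. By the chain rule, $\sum_\gamma\Phi(m_\gamma)$ is the relative entropy of the two laws of this path, and so is at least $-\ln\PP(a\to Y)$.

Write $m_\gamma=m'+m''$, where $m''$ comes from the case that a second path with ends in $Y$ also uses $v$. The four arms of $v$ then lead to four different terminals of $Y$. Changing the setting of $v$ preserves this case, $\gamma$ and $\Omega$. Hence $m''$ is a multiple of $\pi$.

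Give the terminals of $Y$ independent ranks, uniform on $[0,1]$. Trace their paths in increasing order, skipping terminals already reached. If $a$ has rank $u$, it is not skipped with probability $1-u$, and a given other path is still untraced with probability $(1-u)^2$. The chain rule for this exploration, with subadditivity used to merge histories, gives
\[
-\ln\PP(\Omega)\ge\sum_{a\in Y}\sum_\gamma\int_0^1(1-u)\,\Phi\big(m'+(1-u)^2m''\big)\,du .
\]
Adding a multiple of $\pi$ cannot increase $\Phi$, so each integral is at least $\frac12\Phi(m_\gamma)$.\done

\subsection{The Potential of a Terminal}

Let $H$ be the set of segments on paths. Direct the path from one prescribed terminal away from it, and direct all other paths by independent fair coins. For a terminal $b$, let $h_b(e)$ be the probability, given the directed set $H$, that the path through the segment $e$ ends at $b$.

\begin{lemma}\label{l:pot}
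At a switch used twice by $H$, the value of $h_b$ on each incoming segment is an average, with positive weights, of its values on the outgoing segments $f_1,f_2$. Moreover
\begin{equation}
E:=\sum_{\rm such\ switches}\big(h_b(f_1)-h_b(f_2)\big)^2+\sum_{\rm terminals}h_b^2\ \le\ 2/\eps .\label{e:energy}
\end{equation}
If $h_b(e)>0$, there is a directed route in $H$ from $e$ to $b$ along which $h_b\ge h_b(e)$.
\end{lemma}

\noindent{\it Proof.} Two settings of the switch respect the directions. Their normalised weights $p,1-p$ satisfy $2p(1-p)\ge\eps$. If exactly one of $f_1,f_2$ leads to $b$, they lie on different paths. Exchanging the two settings then creates no loop, and preserves the directed set $H$ and the destinations of $f_1,f_2$. So on this event the settings have conditional probabilities $p,1-p$. Off this event the setting does not affect which incoming segments lead to $b$. The incoming values are therefore $ph_b(f_1)+(1-p)h_b(f_2)$ and $(1-p)h_b(f_1)+ph_b(f_2)$.

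It follows that $\sum h_b^2$ increases across the switch by $2p(1-p)(h_b(f_1)-h_b(f_2))^2$. At a switch used once, $h_b$ does not change. The sum of $h_b^2$ over final terminals is at most one, and Eq.~(\ref{e:energy}) follows by adding over switches.

Finally, among the segments reachable from $e$ with $h_b\ge h_b(e)$ throughout, take one where $h_b$ is greatest. All its successors have the same positive value, so its path ends at $b$.\done

\section{Reconnections Hidden in the Algorithm}\label{s:net}

We now represent the VV strings exactly as a random network. Let $r$ be a large even cube, and put
\[
K=r^{25},\qquad\Delta=r^{31},\qquad\ell=r^{32},\qquad\mathbf u=(1,1,1).
\]
The constants are chosen in the following order: $r$ large, $\eps$ small, an integer $m$ large, and $W_0$ small.

\subsection{The Regions}\label{s:geo}

All random choices in this subsection are independent of each other and of the field. Divide space into \emph{blocks} $\ell z+[0,\ell)^3$, $z\in\Z^3$, and call a pair of adjacent blocks a \emph{bond}. Let $c_z\in\{0,\dots,20^3-1\}$ label $z$ modulo 20, choose $i_z$ uniformly from $\{0,1,2,3\}$, and put $o_z=\ell z+2\Delta(4c_z+i_z)\mathbf u$. The \emph{window} of $z$ is $o_z+[0,\Delta]^3$. Windows of blocks at distance less than 20 have projections at least $\Delta$ apart on every axis. The window contains the \emph{hub} $o_z+[\Delta/2,3\Delta/4]^3$, and the \emph{marks} $o_z+(jr^5+1)\mathbf u$ for $1\le j\le3K$. We allot $K$ marks to each of the three bonds $\{z,z+\mathbf e_i\}$.

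Edges are now selected and assigned to blocks in two ways.
\begin{enumerate}
\item At each mark choose two edges uniformly within distance $3r^3$, and discard them if they are less than $r^3$ apart. Otherwise label them so that $(e-e')\cdot\mathbf u\ge0$. Assign $e$ to $z$ and $e'$ to $z+\mathbf e_i$. Their \emph{anchors} are $e+r^4\mathbf u$ and $e'-r^4\mathbf u$.
\item Each block chooses one of its edges uniformly. It keeps this \emph{stray} edge $e$, with anchor $e+r^4\mathbf u$, if on every axis it is at least $\Delta/4$ from all windows and all other stray choices within 10 blocks.
\end{enumerate}
Each coordinate of a given edge excludes at most one of the four windows of any block. So any given edge is chosen and kept as a stray with probability at least $c\ell^{-3}$.

Give each edge assigned to $z$ its own \emph{port} on the diagonal of the hub of $z$, the ports being $r^5$ apart. The \emph{spine} of the edge runs straight to its anchor, and then to its port by changing the three coordinates in turn. The \emph{region} $R_z$ consists of the sites within $10r^2$ of the hub and spines of $z$.

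Different spines, and hence different regions, are at least $cr^3$ apart. Indeed, an axis-parallel part of a spine keeps two coordinates fixed, at values taken from its anchor or port. Two such parts have a fixed coordinate in common, and for different spines its values differ by at least $r^4$. Any fixed coordinate also separates such a part from the diagonal parts of other spines, and from the hubs of other blocks. The two diagonal parts at one mark run away from each other, and all other diagonal parts are far apart.

\subsection{The Network}

The \emph{state} of $R_z$ consists of the signs of the links, and the orderings of the cubes, which touch $R_z$. Condition on the regions, on the field outside them, and on all other signs and orderings. The states are then independent, with laws $\mu_z$. The string ends on the boundary of the cubes touching $R_z$ are fixed, and a state determines a pairing of them.

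An edge assigned to $z$ is a \emph{wire} if it is occupied and its string reaches distance $30r$ from it. Imagine a switch inserted between every two wires of $z$, in a fixed order, with the standard settings reproducing the original strings. On each wire all the switches lie on one side of the midpoint of the edge. Call the state \emph{flexible} if, for every setting of these switches, the resulting boundary pairing is that of some state of $R_z$. The following is proved in the Appendix.

\begin{lemma}\label{l:flex}
For $W=0$, the state of $R_z$ is flexible with probability at least $1-e^{-r^c}$.
\end{lemma}

Define a stochastic matrix $\Pi$ on the states. It fixes inflexible states. From a flexible state it samples the switches. If none is turned it does nothing, and otherwise it moves, by a fixed rule, to a state with the new boundary pairing. The number of states is bounded in terms of $r$, and $\Pi=1+O(K^2\eps)$. So if $\mu_z$ is at least half the uniform law and $\eps$ is small enough, $\mu_z\Pi^{-1}$ is a probability distribution.

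In that case draw a \emph{base} state from $\mu_z\Pi^{-1}$. If it is flexible, insert the switches and call the region \emph{equipped}. If $\mu_z$ fails the lower bound, draw the base state from $\mu_z$ and insert nothing. The base strings and the switches form our network. Applying $\Pi$ recovers the VV ensemble exactly, and we have:
\begin{itemize}
\item[(N1)] Given the network, the switches are independent. The resulting strings agree with the VV strings, except in regions with a turned switch, across which they give the same pairing.
\item[(N2)] Parts of the network more than $100\ell$ apart are independent.
\item[(N3)] In a fixed finite volume, the law of the network tends to that at $W=0$ as $W\to0$, uniformly over models, by Lemma~\ref{l:unif}.
\end{itemize}
If the two edges selected at a mark are wires joined by base string within $3r^3$ of the mark, we call the segment between their switches a \emph{bridge} of the bond.

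To \emph{pin} an edge is to cut any base string at its midpoint, making two terminals. A pin set $P$ always contains all but finitely many edges, so that the network falls into finite parts. A bond is \emph{good} for $P$ if one of its bridges is pinned, or if at least two different paths use its bridges. Otherwise it is \emph{bad}.

\section{From One Scale to Infinity}\label{s:ren}

The switches conduct very poorly, but in three dimensions the conductance of a box grows with its size. A string which has travelled far enough is therefore unlikely to return, provided that most bonds around it are good. Lemma~\ref{l:esc} takes it far enough, and an induction shows that most bonds are good. The induction on pins follows refs.~\cite{Heis,Klippel}, and the counting of trees follows ref.~\cite{Rath}.

\subsection{Flaws in the Network}

Put $k=10^5$, $L_0=\ell^5$ and $L_{n+1}=L_n^{100}$. An $n$-box is a cube of the tiling with side $L_n$. For an $n$-box $B$, let $B^+$ be the concentric cube of side $5L_n$. The \emph{children} of $B$ are the $(n-1)$-boxes in $B^+$. We call $n$-boxes \emph{separated} if they are mutually at least $30L_n$ apart. A \emph{tree} under $B$ consists of $k$ separated children of $B$, $k$ separated children of each of these, and so on down to $k^n$ leaves at level zero. The number of trees is at most
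\begin{equation}
\prod_{j=1}^n(5L_j)^{3k^{n-j+1}}\le L_0^{Ck^n}.\label{e:trees}
\end{equation}
A ball of radius $10L_j$ meets the descendants of at most one level-$j$ box of a tree, and so at most $k^j$ leaves.

A 0-box is \emph{clean} if all regions within $5L_0$ are equipped, and every piece of base string which starts in the box and reaches distance $L_0/2$ passes through a wire. For $n\ge1$ an $n$-box is clean unless it has $k$ separated unclean children.

A \emph{cluster} of an $m$-box $B$ is a set $T$ of at least $k^m/2$ bonds, lying in the cubes $b^+$ of distinct clean leaves $b$ of a tree under $B$. Pin one edge of each bridge of $T$, which gives at most $2K|T|$ terminals. One of them \emph{escapes} if its string gets further than $5L_m$ from $B$ before meeting another. We call $B$ a \emph{flaw} of level $m$ if it is unclean, or if for some cluster the expected number of escapes, given the network, is less than $r^2|T|$. For $j=m,m+2,\dots$, a $(j+2)$-box is a flaw of level $j+2$ if $k$ separated flaws of level $j$ lie within $5L_{j+2}$ of it.

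\begin{lemma}\label{l:flaw}
For large $r$, small $\eps$ and any $m\ge2$, there is $W_0>0$ such that, for $W\le W_0$, a given box is a flaw of level $j$ with probability $p_j\le L_{j+2}^{-10}$.
\end{lemma}

\noindent{\it Proof.} By (N2), $p_{j+2}\le((11L_{j+2})^3p_j)^k$, which propagates the bound. By (N3) it is then enough to show that $p_m\le\frac12L_{m+2}^{-10}$ at $W=0$.

Let $q_n$ be the probability of being unclean. Near a 0-box, the base and VV configurations agree except with probability $CK^2L_0^3\eps$. A piece of VV string which reaches distance $L_0/2$ visits $c\ell^4$ blocks more than $100\ell$ apart. It therefore misses all strays with probability at most $e^{-c\ell}$, and only $CL_0^3$ pieces need be considered. With Lemma~\ref{l:flex} this gives $q_0\le L_1^{-10}$. From $q_n\le((5L_n)^3q_{n-1})^k$ we get $q_m\le L_m^{-6k}$.

Now fix a set $T$ which could be a cluster, and $T'\subset T$ with $|T'|\ge|T|/2$. Condition on the windows. At each mark of $T'$ place a \emph{rod} of $r$ vertices in the direction $\mathbf e_1$. Delete the rods from a very large box, so that the $S=(4r+2)K|T'|$ edges touching them become stubs. The set $X$ of occupied stubs is uniform, subject to one parity condition for each rod. Given $X$ and the orderings, the rest has law $\PP^X$.

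The rods have two odd coordinates. They therefore avoid the lines with two even coordinates, which form a subdivided copy of $\Z^3$, and every stub is joined to this copy by a bounded path avoiding the rods. Using the current to infinity on this copy, and the $1/|x|$ bound for the lattice Green function, we obtain a flow with
\[
\|\theta\|^2\le\frac C{S^2}\sum_{x,y\ \rm stubs}\frac1{1+|x-y|}\le\frac{C\ln r}S .
\]
The logarithm comes from pairs on one rod. For fixed $x$, the other rods of the bond contribute at most $Cr^{-4}\ln K$, and other bonds at most $CKr\sum_jk^{j+1}/L_j$.

By both parts of Lemma~\ref{l:esc}, the probability that at most $S/\sqrt r$ stubs lead to the boundary is at most
\[
2^{K|T'|}\,(e\sqrt r)^{S/\sqrt r}\,e^{-cS/\ln r}\le e^{-K|T'|}.
\]
Otherwise at least $K|T'|/\sqrt r$ rods send out edge-disjoint strings to the boundary. At each of their marks, independently and with probability at least $cr^{-18}$, the two selected edges are kept and lie on that string before it gets further than $3r^3$ from the mark. By the binomial tail bound, this happens at $4r^2|T'|$ or more marks, except with probability $e^{-r^6|T'|}$.

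Suppose that $T$ is a cluster, and take for $T'$ those of its bonds which have no turned switch in their two regions. Then $|T'|\ge|T|/2$, except with probability $2^{|T|}(CK^2\eps)^{|T|/2}$. By (N1), the strings just found give disjoint routes in the network, leading from bridges of $T$ to distance more than $5L_m$ from $B$. On each, the last terminal before it first reaches that distance escapes. Summing over the possible $T'$, the probability that $T$ is a cluster with fewer than $2r^2|T|$ escapes is at most $e^{-r|T|}$.

If the conditional mean number of escapes is below $r^2|T|$, this event has conditional probability at least $\frac12$. By Eq.~(\ref{e:trees}), therefore,
\[
p_m\le L_m^{-6k}+2L_0^{Ck^m}e^{-rk^m/2}\le\tfrac12L_{m+2}^{-10}.
\]
\done

From now on the network is fixed, and probabilities refer to the switches alone.

\subsection{Sound Boxes}

Fix a pin set $P$. An $n$-box is \emph{sealed} if all edges within $10L_n$ of it are pinned. For $n<m$ it is \emph{safe} if it is clean or sealed. For $n\ge m$ it is safe if no unsealed flaw of any level $j\ge n-1$ lies within $2L_{j+1}+10L_n$ of it.

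{\it A safe box has at most $C$ unsafe children.} For $n\le m$ this holds because the box is clean or sealed. For $n>m$, a child can only be made unsafe by an unsealed flaw of level $n-2$ within $12L_{n-1}$ of it. If there is such a flaw, the parent is unsealed. Being safe, the parent is then not itself a flaw, so there are at most $C$ such flaws.

A safe 0-box $B$ is \emph{sound} if it is sealed, or if all bonds in $B^+$ are good and no switch within $3L_0$ is turned. For $n\ge1$ a safe $n$-box is sound unless it has $k$ separated children which are safe and unsound. Unsafe boxes count as unsound. Thus a sound box has at most $C$ unsound children, and a safe sealed box is sound.

Remove the beginning of one path, from a terminal $a$ to the midpoint $\tau$ of some edge, and fix the switches on the removed part. This leaves a network in which $\tau$ is a terminal. Let $H$ and $h_b$ refer to this network, with the path from $\tau$ directed away from it.

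\begin{lemma}\label{l:far}
There are an absolute constant $C_1$ and a constant $\Gamma=\Gamma(r,\eps)$ with the following property. Suppose that, for every $n\ge m$, all $n$-boxes within $C_1L_n$ of $\tau$ were sound before the removal. Then $h_b(\tau)\le\Gamma L_n^{-1/8}$ whenever $n\ge m$ and $|b-\tau|\ge L_n$.
\end{lemma}

\noindent{\it Proof.} Write $h=h_b$, and let $E(B)$ be the part of Eq.~(\ref{e:energy}) within $5L_n$ of the $n$-box $B$. We discard the 0-boxes within $5L_0$ of $a$ or $\tau$. To every other sound $n$-box we assign a number $f(B)$ such that:
\begin{itemize}
\item[(i)] for adjacent boxes, $(f(B)-f(B'))^2\le\gamma_n(E(B)+E(B'))$;
\item[(ii)] every route in $H$ which starts in $B$ and reaches distance $L_n$ has a point where $(h-f(B))^2\le\gamma_nE(B)$.
\end{itemize}
Here $\gamma_n=\gamma_0(L_0/L_n)^{1/4}$, and $\gamma_0$ depends only on $r$.

At level zero, let $f(B)$ be a value of $h$ on a wire of a fixed central block of $B$, or zero if there is none. If $B$ is sealed, (ii) is empty. Every segment of $H$ nearby is then a bounded number of switches from a terminal, so both $f(B)^2$ and $f(B')^2$ are bounded by a multiple of $E(B)$.

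If $B$ is not sealed, it is clean. No switch is turned, so any two wires of one block which belong to $H$ share a switch used twice by $H$. Each bond either has a bridge on a path other than the one from $a$, or has a pinned bridge, which ties both of its blocks to terminals. So the values of $h$ on all wires of $H$ in the blocks of $B^+$ differ from $f(B)$ by at most $\sqrt{\gamma_0E(B)}$. This gives (i). It also gives (ii), because a route follows a base string until it meets a wire.

For the step to level $n$, put $M=L_n/L_{n-1}$. The children form a cube of side $5M$. Cover the boundedly many unsound or discarded ones by cuboids of bounded size, merging cuboids until their surrounding layers are disjoint. Each layer is connected within the cube. On each cuboid, replace $f$ by its value at one point of the layer. The resulting function $\tilde f$ has
\[
\mathcal D:=\sum_{\text{adjacent children}}(\tilde f-\tilde f')^2\le C\gamma_{n-1}E(B).
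\]
Let $f(B)$ be its mean. The Sobolev--Poincar\'e inequality on a cube in $\Z^3$ states that
\begin{equation}
\sum_{\rm children}|\tilde f-f(B)|^6\le(C\mathcal D)^3.\label{e:sob}
\end{equation}
Adjacent boxes share at least $M^3$ children outside all cuboids. At one of these the squared deviation from each mean is at most $C/M$ times the corresponding $\mathcal D$, which gives (i). A route as in (ii) visits $cM$ children outside the cuboids. One of them has squared deviation at most $C\mathcal DM^{-1/3}$ and energy at most $CE(B)/M$, and we apply (ii) to it. In both cases $\gamma_{n-1}$ is multiplied by at most $CM^{-1/3}\le M^{-1/4}$.

Let $B_n$ be the $n$-box containing $\tau$. If $C_1$ is large, $B_n$ lies outside the cuboids of $B_{n+1}$ for $n\ge m$. Then $(f(B_n)-f(B_{n+1}))^2\le C\gamma_nE$ by Eq.~(\ref{e:sob}). Since $h$ has finite support, $f$ vanishes on most children of $B_n$ for large $n$, and Eq.~(\ref{e:sob}) gives $f(B_n)\to0$. Hence $|f(B_n)|\le C\sqrt{\gamma_nE}$. Now apply (ii) to the route from $\tau$ to $b$ provided by Lemma~\ref{l:pot}, and use $E\le2/\eps$.\done

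We fix $m$ so large that
\begin{equation}
C_2\Gamma K\sum_{n\ge m}k^{n+1}L_n^{3/100-1/8}\le\frac1{2K},\label{e:m}
\end{equation}
where $C_2$ is the absolute constant appearing below. Lemma~\ref{l:flaw} then fixes $W_0$.

\subsection{Induction on the Pins}

\begin{lemma}\label{l:ind}
Let $P$ be a pin set. Take some of the level-$m$ boxes of a tree, all safe and none a flaw, and let $T$ be the union of one cluster from each. Then
\begin{equation}
\PP(\mbox{all bonds of $T$ are bad})\le e^{-r|T|}.\label{e:hyp}
\end{equation}
Consequently, for $n\ge m$, a safe $n$-box is unsound with probability at most $e^{-rk^n/5}$.
\end{lemma}

\noindent{\it Proof.} We first check the consequence, for a given $P$. A safe unsound box has a tree of safe unsound boxes under it. None is sealed, so its level-$m$ boxes are not flaws and its leaves are clean. Each leaf has a turned switch or a bad bond. Either a quarter of the leaves have turned switches, or at least half of the level-$m$ boxes have clusters of bad bonds. By Eqs.~(\ref{e:trees}) and (\ref{e:hyp}), the probability is at most
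\[
L_0^{Ck^n}\big(\eps^{k^n/4}+e^{-rk^n/4}\big)\le e^{-rk^n/5}.
\]

We prove Eq.~(\ref{e:hyp}) by induction on the number of unpinned edges. We may assume that $T$ is not empty. It then has bridges, since its boxes are not flaws. If one is pinned there is nothing to prove, and this starts the induction.

Otherwise pin one edge of each bridge of $T$, as in the definition of an escape, and let $Y$ be the set of terminals so created. Also seal every flaw, of any level $j$, within $(C_1+30)L_{j+1}$ of a chosen box. This gives a strictly larger pin set $P'$, for which the lemma is known.

Let $a\in Y$ belong to the chosen box $B$. Unsealed flaws of level $j$ were more than $2L_{j+1}$ from $B$, so the only new pins within $6L_m$ of $B$ are those of its cluster. If $a$ escapes, its path therefore either ends in $P$, or reaches a first midpoint $\tau$ further than $5L_m$ from $B$. In the second case we condition on the path up to $\tau$. The remaining switches are still independent.

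All $n$-boxes within $(C_1+7)L_n$ of $B$, for $n\ge m$, are safe for $P'$. By induction they are all sound, except with probability $C\sum_{n\ge m}e^{-rk^n/5}\le1/2K$.

We next count the new terminals. None is within $L_m$ of $\tau$. At most $2Kk^{n+1}$ terminals of $Y$ lie within $L_{n+1}$ of $\tau$. The terminals added at a flaw of level $j$ are at least $L_{j+1}$ from $\tau$, so only levels $j\le n-1$ contribute at distances below $L_{n+1}$. These flaws belong to at most $k^{n+1}$ chosen boxes. Each chosen box has at most $C$ of them at level $j$, because the $(j+2)$-box containing it was not an unsealed flaw. Each flaw supplies at most $CL_j^3$ terminals. In all, at most $C_2Kk^{n+1}L_n^{3/100}$ new terminals are closer to $\tau$ than $L_{n+1}$.

When the boxes above are sound, Lemma~\ref{l:far} and Eq.~(\ref{e:m}) show that the sum of $h_b(\tau)$ over new terminals $b$ is at most $1/2K$. This sum is the probability, given the removed part and the directed set $H$, that the path ends at a new terminal. Averaging, the probability that $a$ escapes and ends at a new terminal is at most $1/K$. Since $|Y|\le2K|T|$ and no chosen box is a flaw,
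\begin{equation}
\sum_{a\in Y}\PP(a\to P)\ge(r^2-2)|T| .\label{e:mean}
\end{equation}
This remains true when the extra seals are removed, which we now do.

If all bonds of $T$ are bad for $P$, at most $|T|$ paths between terminals of $P$ use their bridges. Once the bridges are pinned, the set $Y_0$ of terminals of $Y$ leading to $P$ then has at most $2|T|$ elements, and the terminals of $Y\setminus Y_0$ are joined to each other. There are at most $(eK)^{2|T|}$ choices of $Y_0$. Lemma~\ref{l:neg} for $Y\setminus Y_0$, together with Eq.~(\ref{e:mean}), bounds the probability by
\[
(eK)^{2|T|}\exp\big(-(r^2-4)|T|/2\big)\le e^{-r|T|}.
\]
\done

\subsection{The Infinite Strings}

We can now prove the theorem. Let $B$ be the $m$-box at the origin. By Lemma~\ref{l:flaw}, with probability at least $1-C\sum_jL_{j+1}^3p_j\ge\frac12$, no flaw of any level $j$ lies within $2L_{j+1}+10L_m$ of $B$. Then $B$ is safe for every pin set.

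Pin all edges outside a cube of radius $R\gg L_m$. By Lemma~\ref{l:ind}, $B$ is sound with conditional probability at least $\frac12$. It then has a sound descendant at level zero. This is far from the pins, so it contains a good bond with a bridge on a path which reaches distance $R$.

Thus, with probability at least $\frac14$, a string from within $3L_m$ of $B$ reaches distance $R$. These events decrease with $R$, so with the same probability one of these strings is infinite. By (N1) there is then an infinite VV string within $4L_m$ of $B$. Translation invariance gives the theorem, with $\theta_0=cL_m^{-3}$.\done

\section{Open Questions}

The constant $W_0$ produced by the proof is extremely small. Continuous $\R P^2$, and the discretisations measured in ref.~\cite{SH}, are beyond its reach. The argument of section~\ref{s:ren} uses the model only through the network and the finite-volume bound on $p_m$. Any other way of establishing that bound would give infinite strings as well.

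The cubic lattice and the random matching are used to lead strings past each other along vacant edges. On the tetrahedral lattice, or with a deterministic matching, Lemma~\ref{l:flex} would need a new proof. We have also proved nothing about the fractal dimension of the strings or the exponents of the transition.

\section{Conclusion}

We return to three questions raised by the simulations.

{\em Does the VV algorithm with the geodesic rule really produce infinite strings?}

On the cubic lattice it does for $\R P^N$ and $SO(N)$ with $N$ large, and for every compact homogeneous vacuum manifold with $\pi_1=\Z_2$ whose odd representations all have high enough dimension.

{\em Do they require a perfect symmetry?}

No. In these models, and in Vachaspati's link model, they persist over an interval of the bias. They are absent once the bias has made the string density small, so a transition takes place at a non-zero bias.

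{\em Is the string density enough to decide their existence?}

For $\Z_2$ strings it is, near both ends of its range. A density close to $\frac12$ forces infinite strings and a density close to zero excludes them, with thresholds independent of the manifold, the discretisation and the bias.

\appendix
\section{Vacant Paths}\label{a:vac}

Here $W=0$, and $w=r^{1/3}$. Adding a cycle modulo two preserves the law of the occupied edges. So if each edge of a finite set $F$ lies on a cycle containing no other edge of $F$, the edges of $F$ are independent and fair, as observed in ref.~\cite{HKK}. This remains true given any edges which the cycles avoid. It applies to a finite patch of two adjacent lattice planes, to such a patch with a short straight tail, and to well separated unions of these, because their complements are connected.

Call an edge \emph{passable} if it is vacant, or if the other three sides of some unit square containing it are vacant. In a planar patch, the passable edges dominate independent bond percolation with a fixed $p>\frac12$. To see this, use the squares on one side of the plane. Write the vacancy of each perpendicular edge as the union of four independent events, one for each adjacent planar edge. Every planar edge then has its own independent chance of a detour.

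We use two standard facts about bond percolation on $\Z^2$ at $p>\frac12$ \cite{Grimmett}. Rectangles of fixed shape and size $w$ are crossed lengthwise with probability at least $1-e^{-cw}$, and a boundary point of a half-plane lies in an infinite cluster of the half-plane with positive probability.

A vertex is \emph{attached} in a coordinate plane through it if a passable path in that plane leads from it to distance $w$. Each of the following holds throughout a cube of side $20\ell$, except with probability $\ell^Ce^{-cw}$.
\begin{enumerate}
\item {\it Two vertices attached in one plane, at distance at most $s$ with $s\ge w$, are joined by a passable path within $Cs$ of them.} This follows by overlapping lengthwise crossings of rectangles of sides $w/4$ and $3w$.
\item {\it Every axis-parallel segment of length $w^2$ contains a vertex attached in both coordinate planes through the segment.} At a given vertex, ask for three vacant steps away from the segment in each plane, followed by a passable path in the half-plane beyond. This has probability at least $c$, and trials $3w$ apart are independent.
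\item {\it Every piece of string of diameter $r$ contains an attached vertex.} Trace the string, revealing only the edges and orderings at visited vertices. Fix one of the six directions. When the string first reaches a new level in that direction, no edge inside the half-space ahead has been revealed. The same construction attaches the arrival vertex with conditional probability at least $c$, using fewer than $2w$ further levels. In some direction the string makes $cr/w$ such trials.
\end{enumerate}
Two coordinate planes either meet, or both meet a third. So items 1 and 2 show that any two attached vertices within $10w^2$ of each other are joined by a vacant path within $Cw^2$ of them. By item 2, every point is within $2w^2$ of an attached vertex. Hence {\it any curve between two attached vertices is followed, in order and within distance $r$, by a vacant walk between them.}

\section{Rewiring a Region}

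Here we prove Lemma~\ref{l:flex}, by showing that the state is flexible whenever the conclusions of Appendix~\ref{a:vac} hold. It is enough to cut all wires and realise an arbitrary pairing of the cut ends, leaving all other connections unchanged.

Follow the string from a wire $e$ until it reaches distance $30r$. By item 3, this piece has an attached vertex within $3r$ of $e$, and another at distance at least $20r$. Put $\mathbf w=(1,2,-3)$, and call them $x^\pm$, with $(x^+-x^-)\cdot\mathbf w\ge0$. Erase the string between them. For the boundary pairing, this is equivalent to cutting at $e$.

From $x^\pm$ draw a straight line to $x^\pm\pm r^2\mathbf w$. Continue along the translate of the spine of $e$ which starts there, ending at a point $q^\pm$ near the port. The two initial lines move apart. The vector $\mathbf w$ is orthogonal to $\mathbf u$, and lies in no plane spanned by two consecutive directions of the spine. Non-consecutive parts of the spine are at least $cr^4$ apart. The two curves therefore stay more than $5r$ apart.

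If two ends are to be paired, join their points $q$ by changing the three coordinates in turn. All the points $q^\pm$ and all the translated anchors differ by at least $r^2$ in every coordinate. The argument of section~\ref{s:geo} shows that the complete curves of different pairs stay more than $5r$ apart.

Follow each curve by a vacant walk, and occupy the edges which it uses an odd number of times. These edge sets are disjoint, and each splits into a trail between its two ends and some closed trails. Choose the matchings accordingly, keeping all old passages through each cube. Every matching comes from some ordering, so the required connections are obtained.

It remains to check that the change can be made with the link signs touching $R_z$. The two walks leaving one wire stay within $5r^2$ of its spine, and follow it in order. Joining them by rungs expresses their sum with the erased piece as a sum of cycles, each in a small cube inside $R_z$, together with one rung at the hub. What is left is a cycle in the neighbourhood of the hub, which is also a cube inside $R_z$. A cycle in a cube is a sum of unit squares of that cube. The change is therefore a sum of unit squares whose links touch $R_z$.\done

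\end{document}
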